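\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\LL}{{\mathbb L}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\e}{\varepsilon}

\title[Subdiffusive exclusion processes: a short proof]{A short proof
of the hydrodynamic limit of one dimensional subdiffusive exclusion
processes with random conductances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider the exclusion process on $\ZZ$ whose bonds carry i.i.d.\
resistances in the domain of attraction of an $\alpha$--stable law,
$0<\alpha<1$. Faggionato, Jara and Landim proved that its density is
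governed by the operator $\frac d{du}\frac d{dW}$, where $W$ is a
stable subordinator. We give a short proof of their quenched and
annealed theorems, including the uniformity in time. It uses textbook
properties of Brownian local time and Doob's inequality. It requires
no tightness argument, no heat kernel and no analysis of the limiting
operator. The quenched result is obtained for every strictly
increasing right continuous $W$ which is unbounded in both directions,
and for every measurable initial profile.
\end{abstract}

\maketitle

\section{Introduction}

Attach a conductance $\xi_j>0$ to each bond $\{j,j+1\}$ of $\ZZ$,
place at most one particle on each site, and exchange the contents of
the sites $j$ and $j+1$ at rate $\xi_j$. On large scales this
exclusion process feels the environment through the partial sums of
the resistances $\xi_j^{-1}$. When these sums grow linearly, the
density of particles obeys a heat equation in the diffusive scale
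\cite{N,F1,JL}.

Suppose instead that the resistances are i.i.d.\ and attracted to an
$\alpha$--stable law, $0<\alpha<1$. Their rescaled partial sums then
approach a subordinator $W$. Building on the work of Stone \cite{S},
Kawazu and Kesten \cite{KK} showed that a single particle converges to
a process $Y$ obtained from Brownian motion by a change of space and
time which depends on $W$. Faggionato, Jara and Landim \cite{FJL}
proved that the density of the exclusion process converges, uniformly
on bounded time intervals, to $P_t\rho_0$, where $\rho_0$ is the
initial profile and $P_t$ is the semigroup of $Y$. The corresponding
equation is
\begin{equation}\label{pde}
\partial_t\rho\;=\;\frac d{du}\frac d{dW}\,\rho\;.
\end{equation}

The proof in \cite{FJL} has five ingredients:
\begin{itemize}
\item[(a)] Stone's convergence theorem in the Skorohod space,
completed by arguments from \cite{KK};
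\item[(b)] the analytic theory of quasi-diffusions, including a
symmetric transition density whose construction is left to a separate
paper;
\item[(c)] a monotone coupling and a bounded variation estimate, which
control the discontinuous function $P_tH$ at the lattice points;
\item[(d)] Nagy's representation \cite{N} of the occupation variables
as stochastic convolutions;
\item[(e)] tightness of the empirical measure, proved through an
auxiliary process built from the resolvent.
\end{itemize}

Later work has mostly concerned (d) and (e). Faggionato \cite{F2}
derives the limit at a fixed time on general graphs, taking as
hypotheses the convergence of the one-particle semigroups and the
symmetry of their limit. Jara \cite{J}, starting from
$\Gamma$--convergence, and Franco and Landim \cite{FL}, on the torus,
proceed by tightness and uniqueness of weak solutions. The closest
work to ours is that of Chiarini, Floreani, Redig and Sau \cite{CFRS};
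see also \cite[Section 3.1]{CFS}. For other environments, they replace
(d) by a variance bound coming from negative dependence, and they
obtain (e) from the tightness criterion of Redig, Saada and Sau
\cite{RSS}. The shortest proof we know how to assemble from the
literature combines this scheme with (a), (b) and (c).

The proof given here rests on three observations. First, tightness is
not needed. If $\pi^N_s$ is the empirical measure and $P^N_t$ the
one-particle semigroup, then $s\mapsto\la\pi^N_s,P^N_{t-s}H\ra$ is a
sum of negatively correlated martingales, so it is nearly constant by
Doob's inequality. For $s$ close to $t$ it is close to
$\la\pi^N_s,H\ra$, \emph{whatever the configuration is}. Finitely many
values of $t$ therefore control the whole trajectory. This replaces
(d) and (e). Second, we regard a configuration as a step function on
$\RR$ with values in $[0,1]$. It can then be tested against any
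integrable function, and (c) disappears. Third, all we need to know
about $P_t$ is inherited from $P^N_t$ in the limit, so that (b)
disappears as well. There remains the convergence of one particle. We
prove it directly, by dominated convergence in the formula which
defines $Y$, instead of quoting (a).

Several of the tools are borrowed. The reduction to one particle is
Nagy's idea. The construction of all the walks from one Brownian
motion is Stone's, and Lemmas \ref{flat}, \ref{conv} and \ref{walk}
are direct proofs of facts which go back to \cite{S,KK}. The use of
Scheff\'e's lemma is taken from \cite{FJL}. The stirring construction
is due to Harris \cite{H}, and the negative correlation of stirring
particles is classical \cite[Chapter VIII]{L}. The smallness of
$P^N_tH-H$ for small $t$ is also what drives the tightness proofs of
\cite{FJL,RSS,CFRS}. Our subject is the hydrodynamic limit only. We do
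not return to the results of \cite{FJL} on the tagged particle, or on
the generator and the Markov properties of $Y$.

\section{Notation and results}

Let $\ZZ_N=N^{-1}\ZZ$ and $[u]_N=\lceil uN\rceil/N$. \emph{A function
$f$ on $\ZZ_N$ is always identified with the step function
$u\mapsto f([u]_N)$ on $\RR$}, so that
$\int f\,du=N^{-1}\sum_{x\in\ZZ_N}f(x)$. For a function $H$ on $\RR$
we put $H_N(u)=H([u]_N)$. We write $\|\cdot\|_1$ for the norm of
$L^1(\RR)$ and $C_c(\RR)$ for the continuous functions with compact
support. Note that $\|H_N-H\|_1\to0$ if $H\in C_c(\RR)$.

A \emph{scale} is a strictly increasing right continuous function
$W:\RR\to\RR$ which is unbounded above and below. A \emph{discrete
scale} is a strictly increasing function $W_N:\ZZ_N\to\RR$ which is
unbounded above and below. If $V$ is of either kind, we set
$V^{-1}(z)=\sup\{v\in\RR:V(v)\le z\}$.

Let $B$ be a Brownian motion with $B(0)=0$ and $\EE[B(s)^2]=2s$. Its
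local time $L(s,\cdot)$ is the density of the measure
$A\mapsto\int_0^s\mathbf 1\{B(r)\in A\}\,dr$. We use the following
facts \cite[Chapter VI, Sections 1 and 2].
\begin{itemize}
\item[(L1)] $L(s,y)$ is jointly continuous, is nondecreasing in $s$,
and vanishes when $|y|>\max_{r\le s}|B(r)|$.
\item[(L2)] For each $y$, almost surely, $L(s,y)\to\infty$ as
$s\to\infty$, and the support of the measure $L(ds,y)$ is
$\{s:B(s)=y\}$.
\item[(L3)] (It\^o--Tanaka formula) If $F$ is a difference of convex
functions, then $F(B(s))-\int L(s,y)\,F''(dy)$ is a local martingale.
\end{itemize}

\subsection{Random walk with conductances}

A discrete scale $W_N$ assigns to the bond $\{x,x+1/N\}$ of $\ZZ_N$
the rate
\[
r_N(x)\;=\;\frac N{W_N(x+1/N)-W_N(x)}\;.
\]
The associated random walk has generator
\[
\LL_Nf(x)\;=\;r_N(x)\,\{f(x+\tfrac1N)-f(x)\}
\;+\;r_N(x-\tfrac1N)\,\{f(x-\tfrac1N)-f(x)\}\;.
\]
It does not explode (Lemma \ref{walk}), and $P^N_t$ denotes its
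semigroup.

For a scale $W$ and $u\in\RR$, define
\begin{equation}\label{defY}
\begin{gathered}
\psi(s|u)\;=\;\int_\RR L\big(s,W(v)-W(u)\big)\,dv\;,\qquad
\tau(t|u)\;=\;\sup\{s\ge0:\psi(s|u)\le t\}\;,\\
Y(t|u)\;=\;W^{-1}\big(W(u)+B(\tau(t|u))\big)\;,
\end{gathered}
\end{equation}
and let $P_tH(u)=\EE[H(Y(t|u))]$ for bounded or nonnegative Borel
functions $H$. These are the process $Y$ and the operators $P_t$ of
\cite[Section 2.1]{FJL}.

\subsection{Annealed hydrodynamic limit}

The exclusion process associated to $W_N$ is the process $\eta_t$ on
$\{0,1\}^{\ZZ_N}$ in which $\eta(x)$ and $\eta(x+1/N)$ are exchanged
at rate $r_N(x)$. We use its stirring construction. Put independent
Poisson clocks of rates $r_N(x)$ on the bonds. For $x\in\ZZ_N$, let
$X^x_t$ be the path which starts from $x$ and crosses an adjacent bond
whenever the clock of that bond rings. Each $X^x$ is a random walk
with generator $\LL_N$, and two such paths are never at the same site
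at the same time. Given $\eta_0$, independent of the clocks and with
law $\mu$, the configuration $\eta_t$ is the indicator of
$\{X^x_t:\eta_0(x)=1\}$. We write $\PP^N_\mu$ and $\EE^N_\mu$ for
probability and expectation. The empirical measure is defined by
\[
\la\pi^N_t,H\ra\;=\;\frac1N\sum_{x\in\ZZ_N}H(x)\,\eta_t(x)
\;=\;\int H_N\,\eta_t\,du\;.
\]
Initial laws $\mu_N$ are \emph{associated} to a Borel function
$\rho_0:\RR\to[0,1]$ if $\la\pi^N_0,H\ra\to\int H\rho_0\,du$ in
$\mu_N$--probability for each $H\in C_c(\RR)$.

Let now $W$ be a two-sided $\alpha$--stable subordinator,
$0<\alpha<1$, with $W(0)=0$. Almost every path of $W$ is a scale. Let
$\xi=\{\xi_j:j\in\ZZ\}$ be positive i.i.d.\ variables, with joint law
$\mathfrak Q$, and assume that for some constants $a_N>0$
\begin{equation}\label{doa}
\frac1{a_N}\sum_{j=0}^{N-1}\xi_j^{-1}\;\longrightarrow\;W(1)
\quad\text{in law}\;.
\end{equation}
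For stable resistances $a_N=N^{1/\alpha}$; in the general domain of
attraction $a_N$ contains an additional slowly varying factor. Define
a discrete scale by
\begin{equation}\label{WN}
W_N(0)=0\;,\qquad
W_N\Big(\frac{j+1}N\Big)-W_N\Big(\frac jN\Big)=\frac1{a_N\,\xi_j}\;.
\end{equation}
Then $r_N(j/N)=Na_N\xi_j$, so that we obtain the exclusion process
with conductances $\xi$ in the time scale $Na_N$. A superscript $\xi$
indicates this choice of $W_N$.

\begin{theorem}\label{annealed}
Assume \eqref{doa}. Let $\mu_N$ be associated to a continuous function
$\rho_0:\RR\to[0,1]$. For all $T,\delta>0$ and $H\in C_c(\RR)$,
\[
\lim_{N\to\infty}\int\mathfrak Q(d\xi)\;\PP^{\xi,N}_{\mu_N}\Big[
\sup_{0\le t\le T}\Big|\la\pi^N_t,H\ra-\int H\,P^{\xi,N}_t\rho_0\,du
\Big|>\delta\Big]\;=\;0\;.
\]
Moreover, the exclusion processes with laws
$\int\mathfrak Q(d\xi)\,\PP^{\xi,N}_{\mu_N}$ can be coupled with the
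subordinator $W$ so that, for all $T>0$ and $H\in C_c(\RR)$,
\[
\sup_{0\le t\le T}\Big|\la\pi^N_t,H\ra-\int H\,P_t\rho_0\,du\Big|
\;\longrightarrow\;0\quad\text{in probability}\;.
\]
\end{theorem}

This contains Theorem 2.2 and Corollary 2.3 of \cite{FJL}. (We follow
the numbering of the arXiv version.)

\subsection{Quenched hydrodynamic limit}

In the next result the environment is deterministic.

\begin{theorem}\label{quenched}
Let $W$ be a scale and let $W_N$, $N\ge1$, be discrete scales such
that
\begin{equation}\label{hyp}
W_N(u)\;\longrightarrow\;W(u)\quad\text{for Lebesgue almost every }u\;.
\end{equation}
Let $\mu_N$ be associated to a Borel function $\rho_0:\RR\to[0,1]$.
For all $T,\delta>0$ and $H\in C_c(\RR)$,
\[
\lim_{N\to\infty}\PP^N_{\mu_N}\Big[\sup_{0\le t\le T}
\Big|\la\pi^N_t,H\ra-\int H\,P_t\rho_0\,du\Big|>\delta\Big]\;=\;0\;.
\]
\end{theorem}

Theorem 2.5 of \cite{FJL} is the case in which $W$ is a path of the
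subordinator, $W_N$ is its restriction to $\ZZ_N$, and $\rho_0$ is
continuous and vanishes at infinity. Indeed, \eqref{hyp} then holds by
right continuity, and the $r_N$ are the rates of \cite{FJL} speeded up
by $N^{1+1/\alpha}$.

\section{Quasi-diffusions}

From here to the end of Subsection \ref{ssq}, $W$ and $W_N$ are fixed
and satisfy \eqref{hyp}. Call $u$ \emph{good} if $W_N(u)\to W(u)$.
Define $\psi_N$, $\tau_N$ and $Y_N$ by the formulas \eqref{defY}, with
the step function $W_N$ in place of $W$. In this section we show that
$Y_N$ converges to $Y$. The starting point $u$ is omitted from the
notation when it is fixed.

By (L1), $\psi$ is finite, continuous and nondecreasing. By (L2) and
Fubini's theorem, it tends to infinity almost surely. Hence the
$\tau(t)$ are finite stopping times, $\tau$ is c\`adl\`ag, and
$\psi(\tau(t))=t$. The same holds for $\psi_N$ and $\tau_N$. Since $W$
is strictly increasing,
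\begin{equation}\label{inv}
v<W^{-1}(z)\ \Longrightarrow\ W(v)<z\;,\qquad
v>W^{-1}(z)\ \Longrightarrow\ W(v)>z\;.
\end{equation}

The clock $\psi$ stops while the Brownian motion is in a gap of the
range of $W$. The first lemma shows that this has no effect after
$W^{-1}$ is applied.

\begin{lemma}\label{flat}
Fix $u\in\RR$ and let $U(s)=W^{-1}(W(u)+B(s))$. Almost surely,
$U(s)=U(s')$ whenever $\psi(s)=\psi(s')$.
\end{lemma}

\begin{proof}
Almost surely, (L2) holds at all the levels $W(q)-W(u)$, $q\in\QQ$.
Suppose that $s<s'$ and $U(s)\ne U(s')$, and choose a rational $q$
strictly between these two values. By \eqref{inv}, $W(q)-W(u)$ lies
strictly between $B(s)$ and $B(s')$, so $B$ visits this level during
$(s,s')$. The function
\[
v\;\longmapsto\;L\big(s',W(v)-W(u)\big)-L\big(s,W(v)-W(u)\big)
\]
is nonnegative and right continuous, and by (L2) it is positive at
$q$. Its integral $\psi(s')-\psi(s)$ is therefore positive.
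\end{proof}

\begin{lemma}\label{conv}
Let $u$ be good. Almost surely, $Y_N(t_N|u)\to Y(t|u)$ whenever
$t_N\to t$.
\end{lemma}

\begin{proof}
We first check that
\begin{equation}\label{two}
W_N^{-1}(z_N)\to W^{-1}(z)\ \text{ if } z_N\to z\;,\qquad
\psi_N(s_N)\to\psi(s)\ \text{ if } s_N\to s\;.
\end{equation}
Take good points $v<W^{-1}(z)<v'$. By \eqref{inv}, for large $N$ we
have $W_N(v)<z_N<W_N(v')$, and so $v\le W_N^{-1}(z_N)\le v'$. As good
points are dense, the first limit follows. For the second,
$L(s_N,W_N(v)-W_N(u))$ converges to $L(s,W(v)-W(u))$ at every good
$v$. By (L1) these functions of $v$ are uniformly bounded. For large
$N$ they vanish outside a fixed bounded interval, because $W_N$ is
monotone and $W$ is unbounded in both directions. Dominated
convergence applies.

Put $\sigma_N=\tau_N(t_N)$, so that $\psi_N(\sigma_N)=t_N$. If
$\psi(s_0)>t$, then $\psi_N(s_0)>t_N$ for large $N$. Thus $\sigma_N$
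is bounded. Along any subsequence on which it has a limit $\sigma$,
\eqref{two} gives
\[
\psi(\sigma)\;=\;t\;=\;\psi(\tau(t))\;,\qquad
Y_N(t_N)\;=\;W_N^{-1}\big(W_N(u)+B(\sigma_N)\big)\;\to\;U(\sigma)\;.
\]
By Lemma \ref{flat}, $U(\sigma)=U(\tau(t))=Y(t)$, whichever
subsequence was chosen.
\end{proof}

\section{Random walk with conductances}

We now identify $Y_N$ and deduce the convergence of the semigroups.

\begin{lemma}\label{walk}
The process $Y_N(\cdot|u)$ is the random walk with generator $\LL_N$
starting from $[u]_N$, and this walk does not explode.
\end{lemma}

\begin{proof}
Let $\beta=W_N(u)+B$. We have
$\psi_N(s)=N^{-1}\sum_{x\in\ZZ_N}L(s,W_N(x)-W_N(u))$, with finitely
many nonzero terms on each bounded time interval. By (L2), the support
of $d\psi_N$ is $\{s:\beta(s)\in W_N(\ZZ_N)\}$. It contains $0$, so
$\tau_N(0)=0$. It also contains each $\tau_N(t)$, since $\psi_N$
increases immediately after that time. Hence $Y_N$ is a c\`adl\`ag
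path in $\ZZ_N$, starts from $[u]_N$, and satisfies
$W_N(Y_N(t))=\beta(\tau_N(t))$.

Let $f:\ZZ_N\to\RR$ have finite support and put $g=\LL_Nf$. Let $F$ be
the piecewise linear interpolation of the values $F(W_N(x))=f(x)$. Its
slope jumps by $g(x)/N$ at $W_N(x)$. In other words, $F''$ is the
image of $g(v)\,dv$ under $W_N$. By (L2),
\[
\int_\RR L\big(s,W_N(v)-W_N(u)\big)\,g(v)\,dv
\;=\;\int_0^s g\big(W_N^{-1}(\beta(r))\big)\,d\psi_N(r)\;,
\]
and by (L3) the difference between $F(\beta(s))$ and this quantity is
a local martingale. Up to time $\tau_N(t)$ it is bounded by
$\|F\|_\infty+t\|g\|_\infty$. Optional stopping and a change of
variables show that
\begin{equation}\label{mp}
F\big(\beta(\tau_N(t))\big)\;-\;\int_0^t g(Y_N(r))\,dr
\end{equation}
is a martingale. The first term equals $f(Y_N(t))$, so $Y_N$ solves
the martingale problem for $\LL_N$. Up to its exit from any finite set
it is therefore the Markov chain with this generator \cite[Chapter
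4]{EK}. The exit times tend to infinity because c\`adl\`ag paths are
locally bounded.
\end{proof}

We shall use an elementary fact on maps $\Phi_N,\Phi$ from $[0,T]$ to
a metric space:
\begin{equation}\label{cc}
\begin{gathered}
\text{if $\Phi_N(t_N)\to\Phi(t)$ whenever $t_N\to t$,}\\
\text{then $\Phi$ is continuous and $\Phi_N\to\Phi$ uniformly.}
\end{gathered}
\end{equation}
Indeed, the hypothesis passes to subsequences. Given $s_k\to t$,
choose $N_k\uparrow\infty$ with $\Phi_{N_k}(s_k)$ within $1/k$ of
$\Phi(s_k)$. This gives $\Phi(s_k)\to\Phi(t)$, and uniformity then
follows from the compactness of $[0,T]$.

\begin{proposition}\label{semi}
For all $t\ge0$ and all nonnegative Borel functions $G$, $H$,
\begin{equation}\label{sym}
\int G\,P_tH\,du\;=\;\int H\,P_tG\,du\;.
\end{equation}
If $H\in C_c(\RR)$ and $T>0$, then $t\mapsto P_tH$ is continuous from
$[0,T]$ to $L^1(\RR)$, and
\[
\lim_{N\to\infty}\ \sup_{0\le t\le T}\|P^N_tH-P_tH\|_1\;=\;0\;.
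\]
\end{proposition}

\begin{proof}
By Lemmas \ref{conv} and \ref{walk}, for bounded continuous $H$,
\begin{equation}\label{ae}
P^N_{t_N}H\;\longrightarrow\;P_tH\quad\text{almost everywhere, whenever }
t_N\to t\;.
\end{equation}
The jump rates of the walk are symmetric, hence so are its transition
probabilities. Thus, for nonnegative $G$, $H$,
\begin{equation}\label{symN}
\int G_N\,P^N_tH\,du=\int H_N\,P^N_tG\,du\;,\qquad
\int P^N_tH\,du=\int H_N\,du\;.
\end{equation}
For $G,H\in C_c(\RR)$, dominated convergence in the first identity
gives \eqref{sym}. The Radon measure $du\,\PP[Y(t|u)\in dv]$ on
$\RR^2$ is therefore symmetric, which is \eqref{sym} in general.

Let $0\le H\in C_c(\RR)$ and $t_N\to t$. By \eqref{symN}, and by
\eqref{sym} with $G=1$,
\[
\int P^N_{t_N}H\,du\;=\;\int H_N\,du\;\longrightarrow\;\int H\,du
\;=\;\int P_tH\,du\;.
\]
By Scheff\'e's lemma, the convergence \eqref{ae} holds in $L^1(\RR)$.
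This extends to all $H\in C_c(\RR)$ by linearity, and \eqref{cc}
concludes the proof.
\end{proof}

\section{Hydrodynamic behavior}

\subsection{A maximal inequality}

Fix $H\in C_c(\RR)$ and set
\[
M^N_{s,t}\;=\;\la\pi^N_s,P^N_{t-s}H\ra\;,\qquad 0\le s\le t\;.
\]
The next lemma is the only estimate on the interacting system that we
need.

\begin{lemma}\label{max}
For every $N\ge1$, every $t>0$ and every initial law $\mu$,
\[
\EE^N_\mu\Big[\sup_{0\le s\le t}\big(M^N_{s,t}-M^N_{0,t}\big)^2\Big]
\;\le\;\frac4N\int H_N^2\,du\;.
\]
\end{lemma}

\begin{proof}
By conditioning, we may assume that $\Lambda=\{x:\eta_0(x)=1\}$ is
deterministic. Then
\[
M^N_{s,t}-M^N_{0,t}\;=\;\frac1N\sum_{x\in\Lambda}m^x_s\;,\qquad
m^x_s\;=\;P^N_{t-s}H(X^x_s)-P^N_tH(x)\;.
\]
The series converges absolutely by \eqref{symN}, since the sites
$X^x_s$ are distinct. By the Markov property, each $m^x$ is a bounded
martingale for the filtration of the clocks. It has finite variation
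and jumps only when $X^x$ does, because $r\mapsto P^N_rH(y)$ is
continuously differentiable for each $y$.

If $x\ne y$, the paths $X^x$ and $X^y$ jump at the same time only when
they exchange their positions. The jumps of $m^x$ and $m^y$ are then
opposite. Since the covariation of two martingales of finite variation
is the sum of the products of their jumps,
\[
\EE^N_\mu[m^x_t\,m^y_t]\;=\;
\EE^N_\mu\Big[\sum_{s\le t}\Delta m^x_s\,\Delta m^y_s\Big]\;\le\;0\;.
\]
For a finite set $\Lambda'\subset\Lambda$, Doob's inequality now gives
\[
\EE^N_\mu\Big[\sup_{s\le t}\Big(\sum_{x\in\Lambda'}m^x_s\Big)^2\Big]
\;\le\;4\sum_{x\in\Lambda'}\EE^N_\mu\big[(m^x_t)^2\big]
\;\le\;4\sum_{x\in\ZZ_N}P^N_t(H^2)(x)\;.
\]
By \eqref{symN}, the right hand side equals $4N\int H_N^2\,du$. Let
$\Lambda'\uparrow\Lambda$, apply Fatou's lemma and divide by $N^2$.
\end{proof}

\subsection{Proof of Theorem \ref{quenched}}\label{ssq}

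Put $A(t)=\int H\,P_t\rho_0\,du$. By \eqref{sym},
$A(t)=\int\rho_0\,P_tH\,du$.

By hypothesis, $\int G\,\eta_0\,du\to\int G\rho_0\,du$ in probability
for $G\in C_c(\RR)$. As $\eta_0$ and $\rho_0$ take values in $[0,1]$,
this extends by density to every $G\in L^1(\RR)$, and in particular to
$G=P_tH$. Hence, by Proposition \ref{semi}, for each $t$,
\begin{equation}\label{start}
M^N_{0,t}\;=\;\int\eta_0\,P^N_tH\,du\;\longrightarrow\;A(t)
\quad\text{in probability}\;.
\end{equation}

Let $e_N=\sup_{t\le T}\|P^N_tH-P_tH\|_1$, and let $\omega$ be the
modulus of continuity of $t\mapsto P_tH\in L^1(\RR)$ on $[0,T]$. If
$0\le s\le t\le T$ and $t-s\le\e$, then $|A(t)-A(s)|\le\omega(\e)$.
Moreover, since $0\le\eta_s\le1$,
\[
\big|\la\pi^N_s,H\ra-M^N_{s,t}\big|\;\le\;\|P^N_0H-P^N_{t-s}H\|_1
\;\le\;\omega(\e)+2e_N\;.
\]
Take $\e=T/k$, $k\ge1$. For each $s\in[0,T]$ we may apply these bounds
with some $t$ in $\Gamma=\{\e,2\e,\dots,T\}$. This gives
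\begin{multline*}
\sup_{0\le s\le T}\big|\la\pi^N_s,H\ra-A(s)\big|\;\le\;2\omega(\e)+2e_N\\
+\;\sum_{t\in\Gamma}\Big\{\sup_{0\le s\le t}\big|M^N_{s,t}-M^N_{0,t}\big|
+\big|M^N_{0,t}-A(t)\big|\Big\}\;.
\end{multline*}
By Proposition \ref{semi}, $e_N\to0$ and we can fix $k$ such that
$2\omega(\e)<\delta$. The finite sum tends to zero in probability by
Lemma \ref{max} and \eqref{start}. \qed

\subsection{Proof of Theorem \ref{annealed}}

Let $W_N$ be given by \eqref{WN}. Its increments over disjoint
intervals are independent. The increment over an interval of length
$c$ is a sum of $cN+O(1)$ terms $(a_N\xi_j)^{-1}$. Taking Laplace
transforms in \eqref{doa}, we see that it converges in law to $W(c)$.
Hence $(W_N(q))_{q\in\QQ}$ converges in law to $(W(q))_{q\in\QQ}$ in
the Polish space $\RR^\QQ$.

Both $W_N$ and $W$ are determined by their values on $\QQ$. By
Skorohod's representation theorem, we can realize them on one
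probability space so that, almost surely, $W_N(q)\to W(q)$ for all
$q\in\QQ$. By monotonicity, the convergence extends to all continuity
points of $W$, and \eqref{hyp} holds. Given these scales, run the
exclusion processes from the laws $\mu_N$. Theorem \ref{quenched}
applies to almost every realization of the scales, and averaging over
them proves the second assertion.

Since $\rho_0$ is bounded and continuous, \eqref{ae}, dominated
convergence and \eqref{cc} show that, almost surely,
\[
\sup_{0\le t\le T}\Big|\int H\,\big(P^N_t\rho_0-P_t\rho_0\big)\,du\Big|
\;\longrightarrow\;0\;.
\]
We may thus replace $P_t\rho_0$ by $P^N_t\rho_0$ in the second
assertion. The resulting statement involves only the law of each
$W_N$, and it is the first assertion. \qed

\subsection{The hydrodynamic equation}

Both theorems are now proved. As a complement, we check that their
limit solves \eqref{pde} in the weak sense. Below, $\int_0^u$ means
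$\int_{(0,u]}$ if $u\ge0$ and $-\int_{(u,0]}$ if $u<0$.

\begin{lemma}
Let $W$ be a scale, let $\rho_0:\RR\to[0,1]$ be Borel, and put
$\rho_t=P_t\rho_0$. Let $f$, $g$ be bounded integrable Borel functions
such that $\frac d{du}\frac d{dW}f=g$, in the sense that
\[
f(u)\;=\;a+bW(u)+\int_0^u dW(v)\int_0^v g(w)\,dw\;,\qquad u\in\RR\;,
\]
for some constants $a$, $b$. Then, for all $t>0$,
\[
\int f\rho_t\,du-\int f\rho_0\,du\;=\;\int_0^t ds\int g\,\rho_s\,du\;.
\]
\end{lemma}

\begin{proof}
Let $F(z)=a+bz+\int_{W(0)}^z dy\int_0^{W^{-1}(y)}g(w)\,dw$. Then
$F\circ W=f$, and $F''$ is the image of $g(v)\,dv$ under $W$. Also $F$
is bounded, being affine on each interval $[W(v-),W(v)]$. The
derivation of \eqref{mp} therefore applies with $W$ in place of $W_N$,
and gives
\[
\EE\big[F\big(W(u)+B(\tau(t|u))\big)\big]
\;=\;f(u)+\int_0^tP_sg(u)\,ds\;.
\]
The variable in the expectation equals $f(Y(t|u))$ unless $Y(t|u)$
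belongs to the countable set $J$ of jump points of $W$. The identity
\eqref{sym} holds for every scale, as one sees by taking for $W_N$ the
restriction of $W$ to $\ZZ_N$. It gives $\int P_t\mathbf 1_J\,du=0$.
The left hand side above is thus $P_tf(u)$ for almost every $u$.
Multiply by $\rho_0(u)$, integrate, and use \eqref{sym} again.
\end{proof}

\end{document}
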